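# The cup-length estimate for closed 1-forms: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inequality $\operatorname{cat}S(\omega)\ge\operatorname{cl}_{\mathbf k}(\xi)-1$, stated by Farber in 1998 for all closed 1-forms, is false, as he later showed. We give an explicit counterexample, and a short proof of the inequality under his corrected hypothesis, the absence of homoclinic cycles. The proof covers classes of any rank, arbitrary flat bundles and arbitrary zero sets.

## §1. Introduction

Consider a closed 1-form $\omega$ on a closed manifold $X$, with cohomology class $\xi$ and zero set $S(\omega)$. When the zeros are nondegenerate, their number is bounded below by Novikov's inequalities [N]. The main theorem of Farber's paper [F1, Theorem 3.1] asserts that, with no assumption on $\omega$,

$$\operatorname{cat}S(\omega)\ \ge\ \operatorname{cl}_{\mathbf k}(\xi)-1. \tag{1-1}$$

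The cup-length $\operatorname{cl}_{\mathbf k}(\xi)$ is recalled in §2.

**This statement is false, so it cannot be proved at its stated strength.** Farber withdrew it in [F2]. He showed there that, on a connected manifold, every nonzero integral class contains a form with at most one zero; Farber and Schütz [FS1] extended this to real classes. The correction proposed in [F2] is to assume that $\omega$ has a gradient-like vector field without homoclinic cycles.

In this paper we prove (1-1) under that hypothesis and no other. We deduce it from an estimate valid for *every* closed 1-form, in which the zero set is replaced by the set of trajectories of bounded energy. We also construct, in each dimension $n\ge3$, a form with one zero and $\operatorname{cl}_{\mathbf k}(\xi)\ge n$.

The idea of the proof is as follows. By Cramer's rule, a cohomology class of a generic bundle comes from a compactly supported class on the covering where $\omega$ becomes exact. We move one such class forward along the flow and another backward. Their supports can then meet only near trajectories of bounded energy.

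The earlier proofs of the corrected estimate pass through an invariant $\operatorname{cat}(X,\xi)$ and have two parts. First, $\operatorname{cat}(X,\xi)$ is compared with the number of zeros, by means of gradient-convex neighbourhoods and limits of trajectories [F2, Theorem 4.1]; Latschev [L] generalized this step. Second, $\operatorname{cat}(X,\xi)$ is estimated by cup-products. This is done in [F2] for classes of rank one, and in [FS2] for any rank and complex line bundles. The proof in [FS2] rests on the theorem of [FS3] that homology classes movable to infinity are torsion. Our proof needs none of these tools. Nor does it use the deformation complex, the spectral sequence or the reduction to rank one of [F1].

Several ingredients have precedents. A rank one version of Lemma 5.1 appears in [F1, 9.6]. The paper [FS2] contains a homological analogue for transcendental bundles, and it also chooses an energy bound by means of a compact subset of the covering. Detecting cohomology on a space of bounded trajectories is the method of Conley and Zehnder [CZ], Floer [Fl] and Hofer [H]. Lemma 6.1 is a standard attractor argument from Conley's theory [C]. The idea of colliding zeros is due to Takens [T], and was applied to closed 1-forms in [F2]. What we offer as new is the argument with two compactly supported classes in 5.2–5.3 and the explicit model in 4.2.

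## §2. The cup-length and the energy of trajectories

**2.1. Notation.** Manifolds, forms and vector fields are $C^\infty$, and $\mathbf k$ is an algebraically closed field. Flat bundles are local systems of finite-dimensional $\mathbf k$-vector spaces. The group $H=H_1(X)/\ker\xi$ is free abelian of finite rank. We regard the points of the torus $\mathcal V_\xi=\operatorname{Hom}(H,\mathbf k^*)$ as flat line bundles over $X$.

As in [F1], $\operatorname{cat}S$ is the least number of closed sets, each null-homotopic in $S$, that cover $S$. For $A\subset X$, we write $\operatorname{cat}_XA$ for the least number of open subsets of $X$, each null-homotopic in $X$, that cover $A$.

**2.2. Definition** ([F1]). A flat bundle $F$ is *$\xi$-generic* if
$$\dim H^q(X;F)\le\dim H^q(X;L\otimes F)\quad\text{for all } q \text{ and all } L\in\mathcal V_\xi .$$
The number $\operatorname{cl}_{\mathbf k}(\xi)$ is the greatest length $m$ of a nonzero product

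$$v_1\cup v_2\cup\dots\cup v_m\neq0,\qquad v_i\in H^{d_i}(X;E_i), \tag{2-1}$$

where the $E_i$ are flat bundles, $E_1$ and $E_2$ are $\xi$-generic, and $d_i>0$ for $i\ge3$.

**2.3. The covering.** Let $p:\tilde X\to X$ be the covering with group $H$ determined by $H_1(X)\to H$. Then $p^*\omega=df$ for a function $f$ on $\tilde X$. Triangulate $X$, order its vertices, and lift the ordered simplices to $\tilde X$. We denote a flat bundle and its pullback by the same letter.

The complex $C_c^*(\tilde X;F)$ of finitely supported simplicial cochains computes
$$H_c^*(\tilde X;F)=\varinjlim_{K\text{ compact}}H^*(\tilde X,\tilde X-K;F).$$
Summation over the lifts of a simplex is a chain map $p_!:C_c^*(\tilde X;F)\to C^*(X;F)$. Directly from the definitions,

$$p_!(a\cup p^*c)=p_!a\cup c,\qquad p^*p_!a=\sum_{g\in H}g^*a. \tag{2-2}$$

The group ring $\Lambda=\mathbf k[H]$ is the ring of Laurent polynomial functions on $\mathcal V_\xi$. Choose a lift of each simplex and a basis of $F$ over it. Then $C^q_c(\tilde X;F)=\Lambda^{n_q}$, and the coboundary is a matrix $\delta^q$ over $\Lambda$. Evaluation at $L\in\mathcal V_\xi$ gives the complex $C^*(X;L\otimes F)$. Evaluation at the trivial bundle $1$ is the map $p_!$.

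Let $r_q$ be the rank of $\delta^q$ over the fraction field of $\Lambda$.

**2.4. Proposition.** *The bundle $L\otimes F$ is $\xi$-generic if and only if $\operatorname{rk}\delta^q(L)=r_q$ for all $q$. This holds for all $L$ outside the zero set of some nonzero Laurent polynomial.*

*Proof.* We always have $\operatorname{rk}\delta^q(L)\le r_q$. For each $q$ choose a nonzero minor of $\delta^q$ of size $r_q$. Equality holds for all $q$ wherever the product of these minors is nonzero, and such points exist since $\mathbf k$ is infinite. It remains to use
$$\dim H^q(X;L\otimes F)=n_q-\operatorname{rk}\delta^q(L)-\operatorname{rk}\delta^{q-1}(L).\qquad\square$$

**2.5. Energy and homoclinic cycles.** Put $S=S(\omega)$. A vector field $V$ is *gradient-like* for $\omega$ if $V=0$ on $S$ and $\omega(V)>0$ off $S$. The gradient of $\omega$ in any Riemannian metric is an example.

Let $\phi_t$ be the flow of $V$. The *energy* of the trajectory through $x$ is $\int_{-\infty}^{\infty}\omega(V)(\phi_tx)\,dt$. For $N\ge0$ set

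$$I_{N,T}=\Big\{x\in X:\ \int_{-T}^{T}\omega(V)(\phi_tx)\,dt\le N\Big\},\qquad I_N=\bigcap_{T>0}I_{N,T}. \tag{2-3}$$

The sets $I_{N,T}$ are compact and decrease as $T$ grows. Thus $I_N$, the union of the trajectories of energy at most $N$, is a compact invariant set containing $S$.

Along a trajectory of finite energy, $\omega(V)$ is integrable and has bounded derivative, so it tends to zero as $t\to\pm\infty$. The two limit sets of the trajectory therefore lie in $S$. Each is nonempty and connected, so the trajectory *goes from* one connected component of $S$ *to* another, possibly the same.

A *homoclinic cycle* consists of nonconstant trajectories $\gamma_1,\dots,\gamma_l$ of finite energy, $l\ge1$, such that $\gamma_i$ goes to the component from which $\gamma_{i+1}$ goes, with indices taken modulo $l$. For finite $S$ this is the notion used in [F2].

## §3. The main result

**3.1. Main Theorem.** *Let $\omega$ be a closed 1-form of class $\xi$ on a closed manifold $X$. There is $N\ge0$ such that the following holds for every gradient-like vector field for $\omega$.*

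*(a) $\operatorname{cat}_XI_N\ge\operatorname{cl}_{\mathbf k}(\xi)-1$.*

*(b) If $I_N$ contains no homoclinic cycle, then $\operatorname{cat}S(\omega)\ge\operatorname{cl}_{\mathbf k}(\xi)-1$. In particular, $\omega$ then has at least $\operatorname{cl}_{\mathbf k}(\xi)-1$ zeros.*

The proof occupies §5 and §6. For finite zero sets, the observation that only cycles of bounded energy matter is made in [F3]. The hypothesis in (b) cannot be omitted:

**3.2. Theorem.** *For every $n\ge3$ there is a closed connected $n$-manifold with a closed 1-form $\omega$ that has exactly one zero and satisfies $\operatorname{cl}_{\mathbf k}([\omega])\ge n$ for every $\mathbf k$. This form violates (1-1).*

The construction is given in §4. We can also say exactly for which classes the original statement is true.

**3.3. Corollary.** *Let $X$ be connected. Inequality (1-1) holds for all closed 1-forms of class $\xi$ if and only if $\xi=0$ or $\operatorname{cl}_{\mathbf k}(\xi)\le2$.*

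*Proof.* Suppose $\omega$ is exact. By Sard's theorem its primitive is constant on each component of $S$. The primitive increases strictly along nonconstant trajectories, so there are no homoclinic cycles and 3.1(b) applies.

Suppose $\operatorname{cl}_{\mathbf k}(\xi)\le2$. If $S\ne\emptyset$, then (1-1) is trivial. If $S=\emptyset$, there are no homoclinic cycles and 3.1(b) applies again.

In the remaining cases the right side of (1-1) is at least $2$. But by [FS1], every nonzero class in $H^1(X;\mathbf R)$ on a closed connected manifold contains a closed 1-form with at most one zero. $\square$

This is the only place where we use [FS1].

## §4. Examples: proof of Theorem 3.2

**4.1. Conical zeros.** Call a zero of $\omega$ *conical* if, in the polar coordinates $(\rho,\theta)$ of some chart centred at it,
$$\omega=d\big(\lambda(\rho)h(\theta)\big)\qquad\text{for }\rho>0.$$
Here $\lambda'>0$, $\lambda(\rho)\to0$ as $\rho\to0$, and $h:S^{n-1}\to\mathbf R$ is smooth with $dh\ne0$ wherever $h=0$. We call $h$ the *profile*. A form given by this formula has no zeros with $\rho>0$. Morse zeros are conical, with $\lambda=\rho^2$.

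Two conical zeros can be merged at the cost of adding a handle.

**4.2. Lemma.** *Let $\omega$ be a closed 1-form on a closed connected orientable manifold $M$ of dimension $n\ge2$. Let $z_+\neq z_-$ be conical zeros whose profiles $h_+$ and $h_-$ take a positive and a negative value respectively. Then $M_0=M-\{z_+,z_-\}$ is an open subset of a closed connected orientable manifold $M'$ with a closed 1-form $\omega'$ such that:*

*(i) on $M_0$, the form $\omega'-\omega$ is exact and vanishes near the zeros of $\omega$;*

*(ii) $\omega'$ has exactly one further zero. It lies in $M'-M_0$ and is conical, and its profile takes both signs.*

*Proof.* In each of the two charts, identify $S^{n-1}$ with $\mathbf R^{n-1}\cup\{\infty\}$ so that $\pm h_\pm(\infty)>0$. Choose a positive function $b_\pm$ on the sphere that equals $|h_\pm|$ near $\infty$. Take $r=\lambda_\pm(\rho)b_\pm(\theta)$ as a new radial coordinate, and replace $h_\pm$ by $h_\pm/b_\pm$. For small $\epsilon$ and large $R$ we obtain disjoint punctured neighbourhoods $P_\pm=S^{n-1}\times(0,\epsilon)$ of $z_\pm$ on which
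$$\omega=d\big(r\,h_\pm(\theta)\big),\qquad h_\pm(\theta)=\pm1\ \text{ for }|\theta|\ge R.$$

Glue the cylinder $Z=S^{n-1}\times(-\epsilon,\epsilon)$ to $M_0$ by identifying $(y,s)$, where $\pm s>0$, with
$$(\theta,r)=(y/|s|,\,|s|)\in P_\pm.$$
Dilations are diffeomorphisms of the sphere, so this identifies the two halves of $Z$ diffeomorphically with $P_+$ and $P_-$. The result is a closed connected manifold $M'=M_0\cup\{s=0\}$. We make it orientable by reflecting $\mathbf R^{n-1}$ in one of the charts if necessary.

For $\pm s>0$ we have $\omega=dG$, where

$$G(y,s)=|s|\,h_\pm(y/|s|). \tag{4-1}$$

Now $G=s$ wherever $|y|\ge R|s|$. Hence $G$ extends smoothly, without critical points, to the complement in $Z$ of the point $o=(0,0)$.

The function $G$ is positively homogeneous of degree one. In polar coordinates on $\mathbf R^{n-1}\times\mathbf R$ it therefore has the form $\rho\,h(\theta)$. Since $dG\neq0$, we have $dh\ne0$ wherever $h=0$. Since $G=s$ for $|y|\ge R|s|$, the function $h$ takes both signs.

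Choose a smooth nondecreasing function $\mu(\rho)$ that equals $e^{-1/\rho}$ near $0$ and equals $1$ for $\rho\ge\epsilon/2$. The derivatives of $G$ grow at most polynomially in $1/\rho$, so $\mu G$ extends smoothly over $o$. As $(\rho\mu)'>0$ for $\rho>0$, the only zero of $d(\mu G)$ is $o$, and it is conical with profile $h$.

Put $\omega'=d(\mu G)$ on $Z$ and $\omega'=\omega$ elsewhere. On $M_0$, the difference $\omega'-\omega$ is the differential of $(\mu-1)G$, extended by zero. $\square$

**4.3. Proof of Theorem 3.2.** Start with the form $d\sum_i\cos2\pi x_i$ on $T^n=\mathbf R^n/\mathbf Z^n$. Its zeros are the $2^n$ points of $\{0,\frac12\}^n$, and they are Morse. Apply Lemma 4.2 with $z_+$ the minimum and $z_-$ the maximum. Then apply it repeatedly to the newest zero and one of the remaining zeros.

We obtain a closed connected orientable manifold $X$ and a closed 1-form $\omega$ with exactly one zero. Moreover, $X$ contains $Y=T^n-\{0,\frac12\}^n$ as an open subset, and $\omega|_Y$ is exact. Put $\xi=[\omega]$.

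The tori $\{x_i=\frac14\}$ are compact cooriented hypersurfaces in $Y$ which meet transversally in a single point. Their dual classes $y_i\in H^1_c(Y;\mathbf k)$ therefore have a product $y_1\cup\dots\cup y_n$ that generates $H_c^n(Y;\mathbf k)$.

By Proposition 2.4 there is $L\in\mathcal V_\xi$ such that both $L$ and $L^{-1}$ are $\xi$-generic. Set $E_1=L$, $E_2=L^{-1}$ and $E_i=\mathbf k$ for $i\ge3$. These bundles are trivial over $Y$, because $\xi|_Y=0$. So $y_i$ extends by zero to a class $v_i\in H^1(X;E_i)$.

The product $v_1\cup\dots\cup v_n$ is the image of $y_1\cup\dots\cup y_n$ under the isomorphism $H^n_c(Y;\mathbf k)\to H^n(X;\mathbf k)$. Hence $\operatorname{cl}_{\mathbf k}(\xi)\ge n$. $\square$

**4.4. Remark.** As noted in [F2], the error in [F1] is its Lemma 6.6. That lemma claims that a map of finite free complexes over $\mathbf k[\tau]$ which is onto in cohomology at $\tau=0$ is also onto for generic $\tau$. To see that it fails, project the complex $\mathbf k[\tau]\xrightarrow{\ \tau\ }\mathbf k[\tau]$, placed in degrees $0$ and $1$, onto its term of degree $0$. The map on $H^0$ is an isomorphism at $\tau=0$, and is $0\to\mathbf k$ at every other point.

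## §5. Proof of Theorem 3.1(a)

**5.1. Lemma.** *If $F$ is $\xi$-generic, then $p_!:H^q_c(\tilde X;F)\to H^q(X;F)$ is onto.*

*Proof.* By Proposition 2.4, $\delta^q(1)$ has rank $r_q$. After permuting rows and columns, the first $r_q$ rows of $\delta^q$ form a block $(A\ \ B)$, where $A$ is square and $\Delta=\det A$ satisfies $\Delta(1)\neq0$.

Let $c=(c',c'')$ be a cocycle in $C^q(X;F)=\mathbf k^{n_q}$, so that $c'=-A(1)^{-1}B(1)c''$. Put
$$a=\Delta(1)^{-1}\big(-\operatorname{adj}(A)\,B\,c'',\ \Delta\,c''\big)\in\Lambda^{n_q}.$$
The first $r_q$ rows of $\delta^q$ annihilate $a$. The other rows are linear combinations of these over the fraction field. Thus $\delta^qa=0$, and $p_!a=a(1)=c$. $\square$

**5.2. The choice of $N$.** We may assume that $m=\operatorname{cl}_{\mathbf k}(\xi)\ge2$. Fix a product (2-1) and put $w=v_3\cup\dots\cup v_m$, with $w=1$ if $m=2$.

Represent $w$ by a cocycle $c$. By Lemma 5.1, represent $v_1$ and $v_2$ by $p_!a_1$ and $p_!a_2$, where $a_1,a_2$ are finitely supported cocycles. By (2-2),
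$$p_!a_1\cup p_!a_2\cup c=\sum_{g\in H}p_!\big(a_1\cup g^*a_2\cup p^*c\big).$$
Only finitely many terms are nonzero, and at least one has nonzero cohomology class. So there are $u_1\in H_c^*(\tilde X;E_1)$ and $u_2\in H^*_c(\tilde X;E_2)$ with

$$u_1\cup u_2\cup p^*w\ne0\quad\text{in }H_c^*(\tilde X;E_1\otimes\dots\otimes E_m). \tag{5-1}$$

From now on we omit the coefficients. Choose a compact set $K\subset\tilde X$ such that $u_1$ and $u_2$ come from $H^*(\tilde X,\tilde X-K)$, and put
$$N=\max_Kf-\min_Kf.$$
This number does not depend on the vector field.

**5.3. Proposition.** *The class $w$ has nonzero restriction to every open set $U\supset I_N$.*

*Proof.* By compactness, $I_{N,T}\subset U$ for some $T$. Lift the flow to $\tilde X$, keeping the notation $\phi_t$.

In bounded time the flow moves points a bounded distance, measured in a metric lifted from $X$. So $\phi_t$ is properly homotopic to the identity, and it acts as the identity on $H_c^*(\tilde X)$ when coefficients are transported along the flow. Consequently $u_1$ comes from $H^*(\tilde X,O_1)$ and $u_2$ comes from $H^*(\tilde X,O_2)$, where
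$$O_1=\tilde X-\phi_{-T}K,\qquad O_2=\tilde X-\phi_TK.$$

If $x\notin O_1\cup O_2$, then both $\phi_Tx$ and $\phi_{-T}x$ lie in $K$. Hence
$$\int_{-T}^T\omega(V)(\phi_t\,p(x))\,dt=f(\phi_Tx)-f(\phi_{-T}x)\le N,$$
and so $p(x)\in U$. Thus the open sets $O_1$, $O_2$ and $p^{-1}U$ cover $\tilde X$.

If $w|_U=0$, then $p^*w$ comes from $H^*(\tilde X,p^{-1}U)$. The product (5-1) then comes from $H^*(\tilde X,\tilde X)=0$, a contradiction. $\square$

**5.4. End of the proof of (a).** Suppose that $I_N$ is covered by $m-2$ open sets $U_3,\dots,U_m$, each null-homotopic in $X$. Since $d_i>0$, we have $v_i|_{U_i}=0$ for $i\ge3$. Therefore $w$ vanishes on $U_3\cup\dots\cup U_m$; for $m=2$ this union is empty. This contradicts Proposition 5.3. $\square$

## §6. Proof of Theorem 3.1(b)

**6.1. Lemma.** *Suppose that $S$ has finitely many components $S_1,\dots,S_l$ and that $I_N$ contains no homoclinic cycle. Given open sets $U_i\supset S_i$, there are real numbers $t_i$ such that*
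$$I_N\subset\phi_{t_1}U_1\cup\dots\cup\phi_{t_l}U_l.$$

*Proof.* Shrink $U_i$ so that $\overline U_i\cap S=S_i$. Since there are no cycles, we can number the components so that each nonconstant trajectory in $I_N$ goes from a component to one with a strictly larger index.

We prove by induction on $j$ that every compact invariant set $I\subset I_N$ disjoint from $S_{j+1},\dots,S_l$ is covered by sets $\phi_{t_1}U_1,\dots,\phi_{t_j}U_j$. The case $j=l$ is the lemma. For $j=0$ the set $I$ is empty, because it contains the limit sets of its trajectories and these lie in $S$.

Let $j\ge1$ and $U=U_j$. By the numbering, no nonconstant trajectory in $I$ goes from $S_j$. So a point of $I$ whose whole past lies in $\overline U$ belongs to $S_j\subset U$. The decreasing compact sets

$$\{x\in I-U:\ \phi_{[-T,0]}x\subset\overline U\},\qquad T>0, \tag{6-1}$$

therefore have empty intersection. Fix $T$ for which (6-1) is empty, and put
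$$W=\{x\in I:\ \phi_{[-T,0]}x\subset U\}.$$
This set is open in $I$ and contains $I\cap S_j$. The forward trajectory of a point of $W$ never leaves $U$, since its first exit point would belong to (6-1). Hence $W$ is forward invariant, and the sets $\phi_{-t}W$ increase with $t$.

The set $I'=I-\bigcup_t\phi_{-t}W$ is compact, invariant and disjoint from $S_j,\dots,S_l$. By induction it is covered by $\phi_{t_1}U_1,\dots,\phi_{t_{j-1}}U_{j-1}$. The part of $I$ left uncovered is compact and lies in $\bigcup_t\phi_{-t}W$. It therefore lies in a single set $\phi_{-t}W\subset\phi_{-t}U_j$. $\square$

**6.2. End of the proof of (b).** We may assume that $r=\operatorname{cat}S$ is finite. Write $S=A_1\cup\dots\cup A_r$, with each $A_j$ closed and null-homotopic in $S$. Each $A_j$ lies in one component of $S$, so there are finitely many components.

Each $A_j$ has an open neighbourhood $B_j$ that is null-homotopic in $X$. Indeed, the identity, a constant map and the null-homotopy of $A_j$ together define a map
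$$\big(X\times\{0,1\}\big)\cup\big(A_j\times[0,1]\big)\to X.$$
Since $X$ is an absolute neighbourhood retract, this map extends to a neighbourhood of its domain. That neighbourhood contains $B_j\times[0,1]$ for some open $B_j\supset A_j$.

Apply Lemma 6.1, taking for $U_i$ the union of those $B_j$ with $A_j\subset S_i$. It covers $I_N$ by $r$ open sets of the form $\phi_{t_i}B_j$, each null-homotopic in $X$. Together with (a) this gives
$$\operatorname{cat}S\ \ge\ \operatorname{cat}_XI_N\ \ge\ \operatorname{cl}_{\mathbf k}(\xi)-1.\qquad\square$$
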